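\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }

\title{Global entropy solutions to a flux-limited parabolic-parabolic chemotaxis system: a short proof by vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zhigun's global existence theorem for a fully parabolic Keller-Segel system with flux-saturated diffusion and taxis. The coupled system is regularised as a whole. One monotonicity inequality and one mollification lemma then identify the limit flux and yield all entropy conditions, the upper ones as equalities.
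\end{abstract}

\section{Introduction}
This note concerns the no-flux initial-boundary value problem for the system
\begin{subequations}\label{sys}
\begin{align}
\partial_tc&=\nabla\cdot\left(\frac{c\nabla c}{\sqrt{c^2+|\nabla c|^2}}-\chi c\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}\right)+f_c(c,v),\label{sysc}\\
\partial_tv&=D_v\Delta v+f_v(c,v),\label{sysv}
\end{align}
\end{subequations}
which goes back to Bellomo, Bellouquid, Nieto, and Soler \cite{BBNS}. Here $c$ is a cell density and $v$ is the concentration of a chemical signal. In contrast to the Keller-Segel model, the diffusive and the tactic velocities are bounded, by $1$ and $\chi$ in the present normalisation. As a consequence, $c$ can carry moving jumps, and its gradient is only a measure.

For $\chi=0=f_c$, equation \eqref{sysc} is the relativistic heat equation. Andreu, Caselles, and Maz\'on built a theory of entropy solutions for it by means of nonlinear semigroups \cite{ACM1,ACM2}. Radial positive solutions of a parabolic-elliptic variant of \eqref{sys} were studied in \cite{BW}. For \eqref{sys} itself, Zhigun \cite{Z} proved that global entropy solutions exist whenever $0<\chi<1$. Hers is the only proof we know of. It solves \eqref{sysc} for frozen $v$ by a regularised time discretisation, selects an $L^1$-stable solution map, and couples the two equations by Schauder's theorem. The limit passage uses Anzellotti's pairings, Steklov averages, vector measures, and a lower semicontinuity theorem for integral functionals on $BV$.

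We reprove the theorem of \cite{Z} without these tools. Two observations make this possible.
\begin{enumerate}
\item Once $\frac1n\Delta c$ is added to \eqref{sysc} and the nonlinearities are truncated, the \emph{whole system} is monotone up to a shift, provided that the second equation is given a large weight. Hence there is no need to decouple it.
\item Only the quadratic entropy has to be followed through the limit. Mollifying the limit equation shows that the singular part of its dissipation is at most $\frac12|D^sc^2|$, and that if this value is attained, then the dissipation of every truncation is maximal as well. Minty's inequality shows that the value is attained, and it identifies the flux at the same time.
\end{enumerate}

Several ingredients are borrowed. The two a priori estimates, a Moser-Alikakos iteration and a logarithmic test, are those of \cite{Z}; we include their proofs. Applying Minty's argument to absolutely continuous parts is standard in this field \cite{ACM1,ACM2,Z}. Viscous regularisation was used for a related elliptic equation in \cite{GMP}. Our dissipation measure is a space-time version of Anzellotti's pairing \cite{Anz}. For Lagrangians that do not depend on the unknown, the same expression appears in \cite{El}. We analyse it by mollification, in the spirit of \cite{Anz,DL}. Equality in the entropy conditions was observed for a class of one-dimensional solutions of the relativistic heat equation in \cite{CCM}, and it is in line with the description of jumps in \cite{Cas,Cal} for solutions that are $BV$ in space and time.

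Section~\ref{prelim} lists the textbook results that we use, and Section~\ref{setting} contains the precise statement. Viscous approximations are constructed in Section~\ref{visc}. The mollification lemma is proved in Section~\ref{diss}, and the main theorem in Section~\ref{final}.

\section{Preliminaries}\label{prelim}
Let $\Omega\subset\R^d$, $d\in\N$, be a smooth bounded domain with outer unit normal $\nu$. We put $Q:=(0,\infty)\times\Omega$ and $Q_T:=(0,T)\times\Omega$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The operators $\nabla$, $\nabla\cdot$, and $D$ act on $x$ only. A subscript $\nu$ on a function space indicates a vanishing normal derivative. For $0\le m<M\le\infty$ let $T_{m,M}(s):=\min\{\max\{s,m\},M\}$.

For maps with values in the dual spaces $L^\infty(\Omega)$, $BV(\Omega)$, $\mathcal M(\Omega)$ (finite Radon measures), and $(W^{1,1}(\Omega))^*$, measurability, weak continuity, and time derivatives refer to the weak-$*$ topology. This is the usual convention, and it is needed to accommodate moving jumps.

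\subsection{Measures and BV functions}\label{BV}
We write $\mu=\mu^{ac}+\mu^s$ for the Lebesgue decomposition of a Radon measure and identify $\mu^{ac}$ with its density. An inequality between measures holds for each of the two parts separately. For $u\in BV(\Omega)$ we write $Du=\nabla u+D^su$. If $h$ is piecewise $C^1$ and Lipschitz on an interval containing the range of $u$, then $h(u)\in BV(\Omega)$ and
\begin{equation}\label{chain}
\nabla h(u)=h'(u)\nabla u,\qquad |D^sh(u)|\le \operatorname{Lip}(h)\,|D^su|,\qquad \nabla u=0\ \text{ a.e. on each level set of }u,
\end{equation}
see \cite[Theorem 3.99 and Proposition 3.73]{AFP}.

If $u\in L^1_{w,loc}(\R_0^+;BV(\Omega))$, then $Du=Du(t)\,dt$ is a Radon measure on $Q$. Its two parts and their variations can be computed for each $t$ separately. Indeed, if a null set $N\subset Q$ carries $D^su$, then almost all sections $N_t$ are null sets, and by uniqueness of disintegration $Du(t)$ is absolutely continuous outside $N_t$. For the variations see \cite[Section 2.5]{AFP}. In particular, $D^su(t)$ and $|D^su(t)|$ are weakly-$*$ measurable in $t$, and \eqref{chain} also holds on $Q$.

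\subsection{Evolution equations}
\begin{description}
\item[(A)] \emph{Monotone operators.} Let $X\subset Y\subset X^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:X\to X^*$ be Lipschitz and satisfy
\[\langle\mathcal Au-\mathcal Aw,u-w\rangle\ge\alpha\|u-w\|_X^2-\beta\|u-w\|_Y^2\]
for some $\alpha,\beta>0$. Then for $u_0\in Y$ the problem $u'+\mathcal Au=0$, $u(0)=u_0$ has a solution in $L^2(0,T;X)\cap H^1(0,T;X^*)$. This is \cite[Theorem 30.A]{Zei} applied to $e^{-\beta t}u$.
\item[(B)] \emph{Maximal regularity.} Let $p>d+2$, $h\in L^p(Q_T)$, and $v_0\in W_\nu^{2(1-1/p),p}(\Omega)$. The weak solution of $\partial_tv=D_v\Delta v+h$, $\partial_\nu v=0$, $v(0)=v_0$ lies in
\[E^p_T:=L^p(0,T;W^{2,p}_\nu(\Omega))\cap W^{1,p}(0,T;L^p(\Omega)),\]
with a norm bounded in terms of the norms of the data \cite[Theorem 2.1]{DHP}. The space $E^p_T$ embeds compactly into $C([0,T];C^1_\nu(\overline\Omega))$ \cite[Chapter II, Lemma 3.3]{LSU}.
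\item[(C)] \emph{Compactness.} A sequence that is bounded in $L^1(0,T;W^{1,1}(\Omega))$ and has time derivatives bounded in $L^1(0,T;(C^1(\overline\Omega))^*)$ is precompact in $L^1(Q_T)$ \cite[Corollary 4]{Sim}.
\end{description}
Finally, let $W_T:=L^2(0,T;H^1(\Omega))\cap H^1(0,T;(H^1(\Omega))^*)$. When testing an equation for $u\in W_T$, we use the standard rule $\langle\partial_tu,\varphi h(u)\rangle=\frac{d}{dt}\int_\Omega\varphi\int_0^uh(s)\,ds\,dx$ for Lipschitz $h$ and $\varphi\in C^1(\overline\Omega)$.

\section{Problem setting and main result}\label{setting}
Set
\[
\Phi(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad a(c,\xi):=c\,\Phi(\xi/c)\ \text{ for }c>0,\qquad a(c,\xi):=0\ \text{ for }c\le0.
\]
The map $\Phi$ is monotone and $1$-Lipschitz, and its range is the open unit ball. Hence $a$ is monotone and $1$-Lipschitz in $\xi$. It is also $1$-Lipschitz in $c$, because $|\partial_ca|=|\xi|^3(c^2+|\xi|^2)^{-3/2}$ for $c>0$. Further,
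\begin{equation}\label{aprop}
|a(c,\xi)|\le c,\qquad a(c,\xi)\cdot\xi\ge c(|\xi|-c)_+\qquad\text{for }c\ge0.
\end{equation}
We study
\begin{subequations}\label{P}
\begin{alignat}{2}
&\partial_tc=\nabla\cdot J+f_c(c,v),\qquad J:=a(c,\nabla c)-\chi c\,\Phi(\nabla v)&\qquad&\text{in }Q,\label{Pc}\\
&\partial_tv=D_v\Delta v+f_v(c,v)&&\text{in }Q,\label{Pv}\\
&J\cdot\nu=0,\qquad\partial_\nu v=0&&\text{on }(0,\infty)\times\partial\Omega,\\
&c(0)=c_0,\qquad v(0)=v_0&&\text{in }\Omega
\end{alignat}
\end{subequations}
under the hypotheses of \cite{Z}:
\begin{subequations}\label{H}
\begin{align}
&\chi\in(0,1),\qquad D_v>0,\qquad f_c,f_v\in C^1(\R_0^+\times\R_0^+),\\
&f_c(0,v)=0,\qquad f_c(c,v)\le F_1c,\\
&f_v(c,0)\ge0,\qquad f_v(c,v)\le F_2(c)(v+F_3(c)),\\
&0\le c_0\in L^\infty(\Omega),\qquad 0\le v_0\in W_\nu^{2(1-1/p_0),p_0}(\Omega),
\end{align}
\end{subequations}
where $F_1\in\R$, $F_2,F_3\in C(\R_0^+;\R_0^+)$, and $p_0>d+2$.

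\begin{Definition}[Solution, after \cite{Z}]\label{Def}
A pair $(c,v)$ of nonnegative functions is a \underline{global solution} to \eqref{P} if the following holds.
\begin{enumerate}
\item[(i)] $v\in E_T^{p_0}$ for all $T>0$, $v(0)=v_0$, and \eqref{Pv} holds a.e.
\item[(ii)] $c(0)=c_0$,
\[c\in L^\infty_{loc}(\R_0^+;L^\infty(\Omega))\cap L^1_{w,loc}(\R_0^+;BV(\Omega))\cap C_w(\R_0^+;L^\infty(\Omega))\cap W^{1,\infty}_{loc}(\R_0^+;(W^{1,1}(\Omega))^*),\]
and for all $\varphi\in L^1_{loc}(\R_0^+;W^{1,1}(\Omega))$
\begin{equation}\label{weak}
\langle\partial_tc,\varphi\rangle=\int_\Omega-J\cdot\nabla\varphi+f_c(c,v)\varphi\,dx\qquad\text{a.e. in }(0,\infty).
\end{equation}
\item[(iii)] For $g=T_{m,M}$, $0\le m<M<\infty$, and $G(s):=\int_0^sg$, the distribution
\[\mu_g:=\partial_tG(c)+J\cdot\nabla g(c)-\nabla\cdot(g(c)J)-f_c(c,v)g(c)\]
belongs to $L^1_{w-*,loc}(\R_0^+;\mathcal M(\Omega))$. For all $T\in\N$ and a.a. $t\in(0,T)$ it satisfies the \underline{entropy inequalities}
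\begin{equation}\label{entropy}
-C(T)|D^sg(c)|\le\mu_g\le-\frac12|D^sg^2(c)|+\frac\chi2\Phi(\nabla v)\cdot D^sg^2(c)\qquad\text{in }\mathcal M(\Omega),
\end{equation}
where $C(T)=C_1(1+T)e^{T(F_1)_+}\|c_0\|_\infty$ and $C_1=C_1(d,\Omega,\chi)$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[Existence]\label{main}
Under assumptions \eqref{H}, problem \eqref{P} has a global solution $(c,v)$. Moreover, there is $K=K(d,\Omega,\chi)$ such that
\begin{equation}\label{cbound}
\|c(t)\|_\infty\le Ke^{F_1t}\|c_0\|_\infty\qquad\text{for all }t\ge0,
\end{equation}
and for each $g$ as in (iii) and a.a. $t>0$
\begin{equation}\label{identity}
\mu_g=-\frac12|D^sg^2(c)|+\frac\chi2\Phi(\nabla v)\cdot D^sg^2(c)\ge-(1+\chi)Ke^{F_1t}\|c_0\|_\infty|D^sg(c)|.
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{Z} the constant $C(T)$ is printed with $e^{TF_1}$, which is the same as above if $F_1\ge0$. If $F_1<0$, that factor must be read as $e^{tF_1}$, which is what the proof of the $L^\infty$ bound in \cite{Z} delivers. Otherwise, letting $T\to\infty$ in \eqref{entropy} would exclude all jumps. Estimate \eqref{identity} has the factor $e^{tF_1}$ for either sign of $F_1$.
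\end{Remark}

\section{Existence of viscous approximations}\label{visc}
\subsection{A priori bounds for $c$}
\begin{Lemma}\label{apriori}
Let $0\le c\in W_T\cap L^\infty(Q_T)$ be a weak solution of $\partial_tc=\nabla\cdot J+f$, $J\cdot\nu=0$, $c(0)=c_0$, where $J$ and $f$ are any functions in $L^2(Q_T)$ such that for some $F\in\R$
\begin{equation}\label{structure}
J\cdot\nabla c\ge c\,\big((1-\chi)|\nabla c|-c\big),\qquad f\le Fc.
\end{equation}
Then $\|c(t)\|_\infty\le Ke^{Ft}\|c_0\|_\infty$ on $[0,T]$ with $K=K(d,\Omega,\chi)\ge1$. If also $|f|\le F'c$, then $\|\nabla c\|_{L^1(Q_T)}$ is bounded in terms of $\Omega,\chi,T,F,F'$, and $\|c_0\|_\infty$.
\end{Lemma}
\begin{proof}
\step{1}{Bound for $c$}
Let $u:=e^{-Ft}c$ and $y_p:=\max\{\|c_0\|_\infty^p,\ \sup_t|\Omega|^{-1}\|u(t)\|_p^p\}$. Testing with $1$ gives $y_1=\|c_0\|_\infty$. For $p\ge2$ we test with $pc^{p-1}$ and obtain from \eqref{structure} that $w:=u^p$ satisfies
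\[
\frac{d}{dt}\|w\|_1\le(p-1)\big(p\|w\|_1-(1-\chi)\|\nabla w\|_1\big).
\]
H\"older's inequality gives $\|w\|_1^{d+1}\le\|w\|_{d/(d-1)}^{d}\|w^{1/2}\|_1^{2}$. By Sobolev's and Young's inequalities, therefore,
\[
\|w\|_1\le\theta\|\nabla w\|_1+C(\Omega)\,\theta^{-d}\|w^{1/2}\|_1^2\qquad\text{for }0<\theta\le1.
\]
The choice $\theta=(1-\chi)/(2p)$ leads to
\[
\frac{d}{dt}\|w\|_1\le p(p-1)\big(C_2|\Omega|\,p^dy_{p/2}^2-\|w\|_1\big),\qquad C_2=C_2(d,\Omega,\chi)\ge1.
\]
Since $\|c_0\|_\infty^p\le y_{p/2}^2$, it follows that $y_p\le C_2p^dy_{p/2}^2$. Thus
\[
y_{2^k}^{2^{-k}}\le y_1\prod_{j=1}^k\big(C_22^{jd}\big)^{2^{-j}}\le4^dC_2\|c_0\|_\infty,
\]
and letting $k\to\infty$ gives the first claim with $K=4^dC_2$.

\step{2}{Bound for $\nabla c$}
For $\delta\in(0,1)$ put $\Psi(s):=(s+\delta)\ln(s+\delta)-s$. Testing with $\ln(c+\delta)$ yields
\[
(1-\chi)\int_{Q_T}\frac{c|\nabla c|}{c+\delta}\,dxdt\le\int_\Omega\Psi(c_0)-\Psi(c(T))\,dx+\int_{Q_T}c+F'c\,|\ln(c+\delta)|\,dxdt.
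\]
By Step 1 the right-hand side is bounded uniformly in $\delta$. It remains to let $\delta\to0$, recalling that $\nabla c=0$ a.e. on $\{c=0\}$.
\end{proof}

\subsection{Solvability of the regularised system}
With $K$ from Lemma~\ref{apriori}, define the nondecreasing functions
\[
L(t):=Ke^{(F_1)_+t}\|c_0\|_\infty,\qquad A(t):=\max_{[0,L(t)]}F_2(1+F_3),\qquad R(t):=(1+\|v_0\|_\infty)\,e^{\int_0^tA(s)\,ds}.
\]
\begin{Lemma}\label{approx}
For each $n\in\N$ there is a nonnegative weak solution $(c_n,v_n)\in W_n\times W_n$ to problem \eqref{P} on $(0,n)$ with $J$ replaced by
\[
J_n:=\tfrac1n\nabla c_n+a(c_n,\nabla c_n)-\chi c_n\Phi(\nabla v_n).
\]
It satisfies \eqref{cbound} and $v_n(t)\le R(t)$ for $t\le n$. For each $T$, the norms $\|\nabla c_n\|_{L^1(Q_T)}$, $n\ge T$, are bounded.
\end{Lemma}
\begin{proof}
\step{1}{A truncated system}
Put $\ell:=L(n)$, $\sigma(s):=(\min\{s,2\ell-s\})_+$, and $\tau:=T_{0,R(n)}$. We solve
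\begin{subequations}\label{trunc}
\begin{align}
\partial_tc&=\nabla\cdot\widetilde J+f_c(\sigma(c),\tau(v)),\qquad\widetilde J:=\tfrac1n\nabla c+a(c,\nabla c)-\chi\sigma(c)\Phi(\nabla v),\label{truncc}\\
\partial_tv&=D_v\Delta v+f_v(\sigma(c),\tau(v))\label{truncv}
\end{align}
\end{subequations}
with no-flux conditions and initial data $(c_0,v_0)$. All nonlinearities here are globally Lipschitz. If $(\hat c,\hat v)$ is the difference of two pairs in $X:=H^1(\Omega)^2$, then the monotonicity of $a$ in $\xi$ gives
\[
(\widetilde J_1-\widetilde J_2)\cdot\nabla\hat c\ge\tfrac1n|\nabla\hat c|^2-\big(2|\hat c|+\ell|\nabla\hat v|\big)|\nabla\hat c|\ge\tfrac1{2n}|\nabla\hat c|^2-4n\hat c^2-n\ell^2|\nabla\hat v|^2.
\]
Multiply \eqref{truncv} by $\Lambda:=(1+n\ell^2)/D_v$, and equip $Y:=L^2(\Omega)^2$ with the scalar product $\int_\Omega c\varphi+\Lambda v\psi\,dx$. Then \eqref{trunc} takes the form $u'+\mathcal Au=0$. The term $\Lambda D_v|\nabla\hat v|^2$ absorbs $n\ell^2|\nabla\hat v|^2$, so that (A) applies and provides a solution $(c,v)\in W_n\times W_n$.

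\step{2}{Removing the truncations}
Outside $\{0<c<2\ell\}$ we have $\sigma(c)=0$, so the taxis and source terms in \eqref{truncc} vanish there. Testing with $\min\{c,0\}$ and $(c-2\ell)_+$ therefore gives $0\le c\le2\ell$. By \eqref{aprop} and $0\le\sigma(c)\le c$, conditions \eqref{structure} hold with $F=(F_1)_+$. Lemma~\ref{apriori} yields $c(t)\le L(t)\le\ell$, so that $\sigma(c)=c$.

Testing \eqref{truncv} with $\min\{v,0\}$ gives $v\ge0$. Consequently, $f_v(c,\tau(v))\le A(t)(v+1)$. Since $R'=AR$, testing with $(v+1-R)_+$ and applying Gronwall's lemma gives $v+1\le R$. Hence $\tau(v)=v$, and $(c_n,v_n):=(c,v)$ is the required solution.

The remaining bounds follow from Lemma~\ref{apriori} on $(0,T)$, now with $F=F_1$ and with $F'$ the maximum of $|\partial_cf_c|$ over $[0,L(T)]\times[0,R(T)]$.
\end{proof}

\section{Dissipation measures of weak solutions}\label{diss}
The next lemma uses nothing about the diffusive flux $z$ except that $|z|\le c$. It says that $z\cdot Dg(c)$ makes sense, and that its singular part falls short of the largest possible value by no more than it does for $g=\id$.

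\begin{Lemma}\label{key}
Let $0\le c\in L^\infty_{loc}(Q)\cap L^1_{w,loc}(\R_0^+;BV(\Omega))$, $b\in C(Q;\R^d)$, $f\in L^1_{loc}(Q)$, and let $z:Q\to\R^d$ be measurable with $|z|\le c$. Assume that
\[\partial_tc=\nabla\cdot J+f\quad\text{in }\mathcal D'(Q),\qquad J:=z-cb.\]
For $g=T_{m,M}$, $0\le m<M\le\infty$, put $G(s):=\int_0^sg$, $H:=\frac12g^2$, and
\begin{equation}\label{lambda}
\lambda_g:=-\partial_tG(c)+\nabla\cdot(g(c)J)+g(c)f+b\cdot DH(c).
\end{equation}
Write $\lambda_{\id}$ in the case $m=0$, $M=\infty$. Then $\lambda_g$ is a Radon measure on $Q$, and
\begin{gather}
\lambda_g^{ac}=z\cdot\nabla g(c),\label{ac}\\
0\le|D^sH(c)|-\lambda_g^s\le\tfrac12|D^sc^2|-\lambda_{\id}^s.\label{sing}
\end{gather}
\end{Lemma}
\begin{proof}
The claims are local, so we work in an open set $U\Subset Q$ and assume that $c\le\ell$ near $\overline U$. A superscript $\delta$ denotes convolution in $(t,x)$ with a standard nonnegative mollifier. We have
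\[
|z^\delta|\le c^\delta\le\ell,\qquad|\nabla c^\delta|\le|Dc|^\delta,\qquad g'=\mathbf 1_{(m,M)},\qquad H'(s)=sg'(s).
\]
In particular, $\nabla g(c^\delta)$ and $\nabla H(c^\delta)$ are bounded in $L^1(U)$, and $\nabla H(c^\delta)\wsto DH(c)$ as measures.

\step{1}{Approximation of $\lambda_g$}
Write $J^\delta=z^\delta-c^\delta b+r_\delta$. The remainder $r_\delta=c^\delta b-(cb)^\delta$ tends to zero uniformly in $U$, because $c$ is bounded and $b$ is continuous. Multiplying $\partial_tc^\delta=\nabla\cdot J^\delta+f^\delta$ by $g(c^\delta)$, we get
\[
z^\delta\cdot\nabla g(c^\delta)=-\partial_tG(c^\delta)+\nabla\cdot\big(g(c^\delta)J^\delta\big)+g(c^\delta)f^\delta+b\cdot\nabla H(c^\delta)-r_\delta\cdot\nabla g(c^\delta).
\]
The right-hand side tends to $\lambda_g$ in $\mathcal D'(U)$, and the left-hand side is bounded in $L^1(U)$. Hence $\lambda_g$ is a measure, and
\begin{equation}\label{conv}
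z^\delta\cdot\nabla g(c^\delta)\wsto\lambda_g.
\end{equation}

\step{2}{Absolutely continuous part}
We split
\[
z^\delta\cdot\nabla g(c^\delta)=g'(c^\delta)z^\delta\cdot(\nabla c)^\delta+g'(c^\delta)z^\delta\cdot(D^sc)^\delta.
\]
Here $(\nabla c)^\delta\to\nabla c$ in $L^1(U)$. The bounded factor $g'(c^\delta)z^\delta$ tends to $g'(c)z$ a.e. outside $\{c=m\}\cup\{c=M\}$, and $\nabla c=0$ a.e. on these two sets. So the first summand tends to $z\cdot\nabla g(c)$ in $L^1(U)$. The second is bounded in modulus by $\ell|D^sc|^\delta$. Therefore $|\lambda_g-z\cdot\nabla g(c)|\le\ell|D^sc|$, which proves \eqref{ac}.

\step{3}{Singular part}
Both $H$ and $\widetilde H(s):=\ell s-H(s)$ are nondecreasing on $[0,\ell]$. Hence
\[
|\nabla H(c^\delta)|+|\nabla\widetilde H(c^\delta)|=\ell|\nabla c^\delta|\le\ell|Dc|^\delta\wsto\ell|Dc|\le|DH(c)|+|D\widetilde H(c)|,
\]
the last step being the triangle inequality. Integrate this against $0\le\varphi\in C_c(U)$. By lower semicontinuity of the total variation, the lower limit of each summand on the left is at least the corresponding summand on the right. So both summands converge, and
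\begin{equation}\label{strict}
|\nabla H(c^\delta)|\wsto|DH(c)|.
\end{equation}
Now observe that
\[
|\nabla H(c^\delta)|-z^\delta\cdot\nabla g(c^\delta)=g'(c^\delta)\big(c^\delta|\nabla c^\delta|-z^\delta\cdot\nabla c^\delta\big).
\]
The bracket is nonnegative and equals the left-hand side for $g=\id$. As $0\le g'\le1$, the limits \eqref{conv} and \eqref{strict}, used for $g$ and for $\id$, give
\[
0\le|DH(c)|-\lambda_g\le\tfrac12|Dc^2|-\lambda_{\id}.
\]
Taking singular parts yields \eqref{sing}.
\end{proof}

\section{Existence of solutions to system \eqref{P}}\label{final}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $(c_n,v_n)$ from Lemma~\ref{approx} and abbreviate
\[
z_n:=a(c_n,\nabla c_n),\qquad b_n:=\chi\Phi(\nabla v_n),\qquad f_n:=f_c(c_n,v_n).
\]

\step{1}{Compactness}
Fix $T>0$ and let $n\ge T$. The sequences $c_n$, $v_n$, $z_n$, $f_n$, and $f_v(c_n,v_n)$ are bounded in $L^\infty(Q_T)$, while $\nabla c_n$ and $J_n$ are bounded in $L^1(Q_T)$. By (B), (C), and a diagonal argument, there is a subsequence such that for all $T$
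\begin{alignat*}{2}
&v_n\to v&\qquad&\text{weakly in }E_T^{p_0}\text{ and strongly in }C([0,T];C^1_\nu(\overline\Omega)),\\
&c_n\to c&&\text{in }L^1(Q_T)\text{ and a.e.},\\
&z_n\wsto z&&\text{in }L^\infty(Q_T).
\end{alignat*}
The limits satisfy $c,v\ge0$ and $|z|\le c$, and part (i) of Definition~\ref{Def} follows at once. Lower semicontinuity of the total variation and Fatou's lemma give $c\in L^1_{w,loc}(\R_0^+;BV(\Omega))$.

Put $b:=\chi\Phi(\nabla v)$, $f:=f_c(c,v)$, and, until $z$ is identified, $J:=z-cb$. On each $Q_T$ we have $b_n\to b$ uniformly and $f_n\to f$ boundedly a.e. Since $\frac1n\nabla c_n\to0$ in $L^1(Q_T)$, also $J_n\rightharpoonup J$ and $c_nJ_n\rightharpoonup cJ$ in $L^1(Q_T)$.

\step{2}{Equation for $c$}
For $\varphi\in C^1(\overline\Omega)$ and $t\le n$,
\[
\int_\Omega c_n(t)\varphi\,dx=\int_\Omega c_0\varphi\,dx+\int_{Q_t}-J_n\cdot\nabla\varphi+f_n\varphi\,dxds.
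\]
The right-hand side converges for every $t$. Thus $c_n(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ for every $t$, and we take the limit as the representative of $c$. It satisfies \eqref{cbound} and the same identity with $J$ and $f$. As $J$ and $f$ are bounded on each $Q_T$, this identity extends by density to $\varphi\in W^{1,1}(\Omega)$. It shows that $c(0)=c_0$ and that $c$ is locally Lipschitz with values in $(W^{1,1}(\Omega))^*$, with derivative given by \eqref{weak}. Together with \eqref{cbound}, this implies $c\in C_w(\R_0^+;L^\infty(\Omega))$. So part (ii) will follow once we know that $z=a(c,\nabla c)$. Note that Lemma~\ref{key} already applies to $(c,z,b,f)$.

\step{3}{Minty's inequality}
Let $\eta\in\R^d$. Since $a(c_n,c_n\eta)=c_n\Phi(\eta)$, monotonicity gives $(z_n-c_n\Phi(\eta))\cdot(\nabla c_n-c_n\eta)\ge0$. This is the first inequality in
\[
\Phi(\eta)\cdot\nabla\frac{c_n^2}{2}+c_n(z_n-c_n\Phi(\eta))\cdot\eta\ \le\ z_n\cdot\nabla c_n\ \le\ -\partial_t\frac{c_n^2}{2}+\nabla\cdot(c_nJ_n)+c_nf_n+b_n\cdot\nabla\frac{c_n^2}{2}.
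\]
The second holds in $\mathcal D'(Q_n)$. It comes from multiplying the equation for $c_n$ by $c_n$ and dropping $\frac1n|\nabla c_n|^2$. By Step 1, $\nabla c_n^2\wsto Dc^2$ as measures, and we can pass to the limit in both outer expressions:
\begin{equation}\label{minty}
\tfrac12\Phi(\eta)\cdot Dc^2+c\,(z-c\,\Phi(\eta))\cdot\eta\le\lambda_{\id}\qquad\text{for all }\eta\in\R^d.
\end{equation}

By \eqref{ac}, the absolutely continuous part of \eqref{minty} reads
\[
(z-c\,\Phi(\eta))\cdot(\nabla c-c\eta)\ge0\qquad\text{a.e. in }Q.
\]
Outside one null set this holds for all rational $\eta$, and hence for all $\eta$. At a point where $c>0$, choose $\eta=\nabla c/c-s\xi$ with $\xi\in\R^d$, divide by $s>0$, and let $s\to0$. This gives $z=c\,\Phi(\nabla c/c)$. Where $c=0$, we have $z=0$. Thus $z=a(c,\nabla c)$, and part (ii) is proved.

The singular part of \eqref{minty} reads $\frac12\Phi(\eta)\cdot D^sc^2\le\lambda_{\id}^s$. Pass to densities with respect to $|D^sc^2|+|\lambda_{\id}^s|$ and take the supremum over rational $\eta$. The corresponding values $\Phi(\eta)$ are dense in the unit ball, so
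\begin{equation}\label{sat}
\tfrac12|D^sc^2|\le\lambda_{\id}^s.
\end{equation}

\step{4}{Entropy conditions}
Let $g=T_{m,M}$ and $H=\frac12g^2$. By \eqref{sat}, the right-hand side of \eqref{sing} is nonpositive. Hence Lemma~\ref{key} gives
\[
\lambda_g=z\cdot\nabla g(c)+|D^sH(c)|.
\]
Comparing the definitions of $\mu_g$ and $\lambda_g$, and using $c\nabla g(c)=\nabla H(c)$, we find
\[
\mu_g=-\lambda_g+b\cdot DH(c)+z\cdot\nabla g(c)-b\cdot\nabla H(c)=-|D^sH(c)|+b\cdot D^sH(c).
\]
By Section~\ref{BV}, this measure belongs to $L^1_{w-*,loc}(\R_0^+;\mathcal M(\Omega))$, and the equality in \eqref{identity} holds for a.a. $t$.

Finally, $|D^sH(c(t))|\le\|c(t)\|_\infty|D^sg(c(t))|$. Indeed, either $g(c(t))$ is constant, or $0\le g(c(t))\le\|c(t)\|_\infty$ and we apply \eqref{chain} to $u=g(c(t))$ and $h(s)=s^2/2$. Together with $|b|\le\chi$ and \eqref{cbound}, this gives the inequality in \eqref{identity}. Part (iii) follows with $C_1=(1+\chi)K$.
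\end{proof}

\begin{Remark}
We close with two further comparisons with \cite{Z}.
\begin{enumerate}
\item Lemma~\ref{key} applies to every pair satisfying (i) and (ii), and the upper inequality in \eqref{entropy} for $m=0$ and large $M$ is exactly \eqref{sat}. This single condition therefore implies all the other upper entropy inequalities, and they are equalities for \emph{every} solution in the sense of Definition~\ref{Def}.
\item On the way to the existence theorem, \cite{Z} constructs a solution map for \eqref{Pc} that is $L^1$-stable with respect to $c_0$ and $v$. Our argument neither needs nor reproves that auxiliary result. Like \cite{Z}, it does not address uniqueness.
\end{enumerate}
\end{Remark}

\end{document}
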